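\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sk}{\mathsf{k}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[Regularity of Symbolic Powers of Clique-Sums]{Regularity of Symbolic
Powers of Clique-Sums:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Jayanthan and Kumar
comparing the regularity of symbolic and ordinary powers of edge ideals for
clique-sums of an odd cycle and bipartite graphs. The proof does not need
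their hypothesis on induced matching numbers.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of this article is the main theorem of Jayanthan and Kumar
in \cite{JK}. Let $G$ be a finite simple graph, let $S$ be the polynomial ring
over a field $\sk$ whose variables are the vertices of $G$, and let
$I=I(G)\subset S$ be the ideal generated by the edges. By a theorem of Simis,
Vasconcelos and Villarreal \cite{SVV}, an odd cycle in $G$ is the only
obstruction to the equality of the symbolic powers $I^{(s)}$ with the ordinary
powers $I^s$. Minh conjectured that $\reg(I^{(s)})=\reg(I^s)$ holds even in the
presence of odd cycles. This was verified for odd cycles by Gu, H\`a, O'Rourke
and Skelton \cite{GHRS}, for certain clique-sums by Jayanthan and Kumar
\cite{JK}, and for unicyclic graphs by Seyed Fakhari \cite{SF}. In 2026 it was
proved for all graphs by Chen and Hu \cite{CH}, by Chau, Roy and Saha
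\cite{CRS}, and by Dupont Garc\'ia and Mart\'inez-Bernal \cite{DM}.

The proof in \cite{JK} rests on the generators of the symbolic Rees algebra,
an extension of Banerjee's ordering of the generators of $I^s$ \cite{Ban}, and
an analysis of colon ideals through even-connections. The general proof in
\cite{CH} uses half-integral fractional vertex covers, the Tutte--Berge
formula, Banerjee's ordering and a regularity bound for colons of symbolic
powers. The one in \cite{CRS} uses multigraded local cohomology and the
Gallai--Edmonds decomposition, and \cite{DM} deduces the conjecture from a
formula for the regularity of all powers. We show that the theorem of
\cite{JK} needs none of these tools. One alternating path and one induction on
leaves give the following.

\vskip 2mm\noindent
\textbf{Theorem \ref{main}.}
{\em Let $G$ be a clique-sum of an odd cycle $C$ and finitely many bipartite
graphs, and let $H=G\setminus N_G(C)$. If no vertex of $H$ lies on a cycle of
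$G$, then $\reg(I^{(s)})=\reg(I^s)$ for all $s\geq1$.}
\vskip 2mm

The main theorem of Jayanthan and Kumar, \cite[Theorem 4.12]{JK}, is this
statement with the further hypothesis $\nu(G)-\nu(H)\geq3$, where $\nu$ is the
induced matching number. The base of our induction also contains their other
theorem, \cite[Theorem 3.5]{JK}.

\vskip 2mm\noindent
\textbf{Theorem \ref{dom}.}
{\em If $G$ has an edge and every odd cycle of $G$ is dominating, then
$\reg(I^{(s)})=\reg(I^s)$ for all $s\geq1$.}
\vskip 2mm

Both statements are special cases of the results of 2026, and what we
contribute is the proof. As in \cite{CH,CRS}, we bound the regularity of
$I^{(s)}/I^s$ and compare it with a lower bound for $\reg(I^{(s)})$ coming
from an induced subgraph. Removal of leaves was applied to powers of edge
ideals in \cite{Mo,BHT}, and to symbolic powers in \cite{SF}, which is the
closest earlier argument. There the induction runs over sums of ideals and
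relies on a known formula for $\reg(I^s)$. We run it on the submodules of
$I^{(s)}/I^s$ spanned by the multiples of a squarefree monomial, and neither
$\reg(I^s)$ nor $\reg(I^{(s)})$ has to be computed.

Section 2 contains notation and a few known facts, with proofs of all those
that concern edge ideals. Section 3 treats dominating odd cycles, and
Section 4 carries out the induction and proves Theorem \ref{main}.

\section{Preliminaries}

All graphs are finite and simple. For a graph $F$ we put $S_F=\sk[V(F)]$. For
$Q\subseteq V(F)$, let $\p_Q$ be the ideal generated by $Q$, and let
$F\setminus Q$ be the induced subgraph on the remaining vertices. Recall that
$I(F)^{(s)}=\bigcap_Q\p_Q^s$, where $Q$ runs over the minimal vertex covers of
$F$ or, equivalently, over all vertex covers.

\begin{definition}
Let $G$ be a graph.
\begin{enumerate}[i)]
\item $\tau(G)$ is the least size of a vertex cover. $\nu(G)$ is the largest
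size of an \emph{induced matching}, that is, of a set of disjoint edges which
form an induced subgraph.
\item For a cycle $C$, $N_G(C)$ is the set of vertices having a neighbor on
$C$; it contains $V(C)$. The cycle is \emph{dominating} if $N_G(C)=V(G)$.
\item If $G=G_1\cup G_2$ and $G_1\cap G_2$ is complete, then $G$ is a
\emph{clique-sum} of $G_1$ and $G_2$. Clique-sums of several graphs are
obtained by iteration.
\item For a monomial $u\in S_G$, the \emph{parallelization} $G^u$ has
$\deg_x(u)$ copies of each vertex $x$, and a copy of $x$ is adjacent to a copy
of $y$ exactly when $xy$ is an edge of $G$.
\end{enumerate}
\end{definition}

\begin{remark}\label{reg}
We use the following standard facts on finitely generated graded modules over
a polynomial ring, with $\reg(0)=-\infty$; see \cite[Corollary 20.19]{E1} and
\cite[Chapter 4]{E2}.
\begin{enumerate}[i)]
\item If $0\to A\to B\to D\to0$ is exact, then
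$\reg B\leq\max\{\reg A,\reg D\}$ and $\reg A\leq\max\{\reg B,\reg D+1\}$.
\item The regularity of a nonzero module of finite length is its top degree.
\item If a variable $z$ is added to the ring, then
$\reg(M\otimes_\sk\sk[z])=\reg M$. The regularity of $M$ is also unchanged if
we let $z$ act on $M$ as zero.
\end{enumerate}
\end{remark}

The next lemma is the usual translation between powers and graphs; see
\cite{HT}.

\begin{lemma}\label{member}
Let $u\in S_G$ be a monomial. Then $u\in I(G)^s$ if and only if $G^u$ has a
matching of size $s$, and $u\in I(G)^{(s)}$ if and only if $\tau(G^u)\geq s$.
In particular, for every induced subgraph $F$ we have
$I(G)^s\cap S_F=I(F)^s$ and $I(G)^{(s)}\cap S_F=I(F)^{(s)}$.
\end{lemma}

\begin{proof}
A product of $s$ edges divides $u$ exactly when these edges lift to disjoint
edges of $G^u$. Next, $u\in I(G)^{(s)}$ means that
$\sum_{x\in Q}\deg_x(u)\geq s$ for every vertex cover $Q$ of $G$. The least of
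these sums is $\tau(G^u)$. Indeed, the copies of the vertices in $Q$ cover
$G^u$; and given a cover of $G^u$, the vertices of $G$ with no copy outside it
cover $G$. The last assertion holds because $F^u=G^u$ for $u\in S_F$.
\end{proof}

\begin{lemma}[{\cite[Lemma 2.10]{Mo}, \cite[Lemma 3.3]{SF}}]\label{leaf}
Let $z$ be a leaf of $G$ with neighbor $y$, and let $I=I(G)$. For $s\geq2$ we
have $I^s:yz=I^{s-1}$ and $I^{(s)}:yz=I^{(s-1)}$.
\end{lemma}

\begin{proof}
Clearly $I^{s-1}\subseteq I^s:yz$. Let $u$ be a monomial such that a product
of $s$ edges divides $yzu$. If one of the edges is $yz$, omit it. Otherwise
the product divides $yu$, and we omit an edge containing $y$, or any edge if
none contains $y$. The product of the remaining edges divides $u$, so
$u\in I^{s-1}$. Finally, a minimal vertex cover $Q$ contains exactly one of
$y$ and $z$, so $\p_Q^s:yz=\p_Q^{s-1}$.
\end{proof}

The first part of the following lemma is \cite[Theorem 4.6]{GHRS}, the
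symbolic version of \cite[Theorem 4.5]{BHT}. The second is the comparison used
in \cite{CH,CRS}.

\begin{lemma}\label{compare}
Let $G$ have an edge, and let $I=I(G)$ and $s\geq 1$. Then
\begin{enumerate}[\rm i)]
\item $\reg(I^{(s)})\geq2s+\nu(G)-1$;
\item if $\reg(I^{(s)}/I^s)\leq2s+\nu(G)-2$, then $\reg(I^{(s)})=\reg(I^s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $F$ be the subgraph formed by an induced matching $e_1,\dots,e_\nu$,
where $\nu=\nu(G)$. Each $F^u$ is a disjoint union of complete bipartite
graphs, so its matching and cover numbers agree. Thus
$I^{(s)}\cap S_F=(e_1,\dots,e_\nu)^s$ by Lemma \ref{member}. Computing Tor with
the Koszul complex shows that this ideal and $I^{(s)}$ have the same Betti
numbers in multidegrees supported on $V(F)$. Its minimal resolution comes from
the linear resolution of $(t_1,\dots,t_\nu)^s\subset\sk[t_1,\dots,t_\nu]$, of
length $\nu-1$, by the flat substitution $t_i\mapsto e_i$. Hence
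$\reg(I^{(s)})\geq2(s+\nu-1)-(\nu-1)=2s+\nu-1$.

ii) Put $r=\reg(I^{(s)})$. By i), $\reg(I^{(s)}/I^s)\leq r-1$. Remark
\ref{reg}(i), applied to $0\to I^s\to I^{(s)}\to I^{(s)}/I^s\to0$, gives
$\reg(I^s)\leq r$ and $r\leq\max\{\reg(I^s),r-1\}$.
\end{proof}

\section{Regularity of Graphs with Dominating Odd Cycles}

In this section we show that $I^{(s)}$ and $I^s$ agree from degree $2s$ on
when all odd cycles are dominating. For special graphs this was deduced from a
decomposition of $I^{(s)}$ in \cite[Lemma 5.1, Remark 5.2]{GHRS} and
\cite[Corollary 3.3]{JK}. We obtain it directly, by adapting the classical
alternating path argument behind K\"onig's theorem and Gallai's lemma (see
\cite{LP}).

\begin{lemma}\label{matching}
Let $\Gamma$ be a graph all of whose odd cycles are dominating. If
$|V(\Gamma)|\geq2s$ and $\tau(\Gamma)\geq s$, then $\Gamma$ has a matching of
size $s$.
\end{lemma}

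\begin{proof}
We induct on $s$, the case $s=0$ being trivial. Let $s\geq1$ and suppose that
there is no matching of size $s$. As $\tau(\Gamma)\geq1$, there is an edge
$xy$. The graphs $\Gamma\setminus x$ and $\Gamma\setminus y$ satisfy the
hypotheses for $s-1$. So $\Gamma$ has matchings $A$ and $B$ of size $s-1$
which miss $x$ and $y$, respectively.

The matching $B$ covers $x$, since otherwise we could add $xy$ to it. Hence
the component of $x$ in the symmetric difference $A\triangle B$ is a path $P$
which starts at $x$ with an edge of $B$. Its length is even, since otherwise
$A\triangle P$ would be a matching of size $s$. Thus $B\triangle P$ is a
matching of size $s-1$ which misses $x$. We cannot add $xy$ to it, so $y$ lies
on $P$. As $B$ misses $y$, it is the other end of $P$. Therefore $P$ and $xy$
form an odd cycle $D$, and $A$ matches the vertices of $D\setminus x$ among
themselves.

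Since $A$ covers only $2s-2$ vertices, it misses a vertex $w\neq x$, and $w$
is not on $D$. By hypothesis, $w$ has a neighbor $c$ on $D$. Replace the edges
of $A$ on $D$ by $wc$ together with the perfect matching of the path
$D\setminus c$. This gives a matching of size $s$, a contradiction.
\end{proof}

\begin{corollary}\label{degree}
If every odd cycle of $G$ is dominating, then $I(G)^{(s)}/I(G)^s$ vanishes in
all degrees $\geq2s$.
\end{corollary}

\begin{proof}
Let $u\in I(G)^{(s)}$ be a monomial of degree at least $2s$. Then $G^u$ has at
least $2s$ vertices, and $\tau(G^u)\geq s$ by Lemma \ref{member}. An odd cycle
$D$ of $G^u$ projects to a closed walk of odd length in $G$, and this walk
contains an odd cycle. So every vertex of $G$ has a neighbor on the walk,
which means that $D$ is dominating in $G^u$. Now Lemmas \ref{matching} and
\ref{member} give $u\in I(G)^s$.
\end{proof}

\begin{theorem}\label{dom}
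If $G$ has an edge and every odd cycle of $G$ is dominating, then
$\reg(I^{(s)})=\reg(I^s)$ for all $s\geq1$.
\end{theorem}

\begin{proof}
By Corollary \ref{degree}, $\reg(I^{(s)}/I^s)\leq2s-1\leq2s+\nu(G)-2$. Apply
Lemma \ref{compare}.
\end{proof}

\section{Regularity of Graphs with One Induced Odd Cycle}

From now on, $G$ is a clique-sum of an odd cycle $C$ and bipartite graphs,
$H=G\setminus N_G(C)$, and no vertex of $H$ lies on a cycle of $G$. We first
record what these assumptions say about induced subgraphs.

\begin{lemma}\label{structure}
Let $F$ be an induced subgraph of $G$.
\begin{enumerate}[\rm i)]
\item If $F$ has no vertex in $H$, then every odd cycle of $F$ is dominating
in $F$.
\item Otherwise, some vertex of $F\cap H$ has degree at most one in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) In a clique-sum $G_1\cup G_2$, a cycle through a vertex outside $G_1$ and a
vertex outside $G_2$ meets the common clique in two non-consecutive vertices,
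so it has a chord. Hence every induced cycle lies in one summand, and $C$ is
the only induced odd cycle of $G$. An odd cycle with a chord contains the
vertices of a shorter odd cycle, so every odd cycle of $G$ contains $V(C)$.
Since $V(F)\subseteq N_G(C)$, the assertion follows.

ii) Let $P$ be a longest path in the forest $F\cap H$, possibly a single
vertex. An end of $P$ has no neighbor in $F\cap H$ other than the next vertex
of $P$. If the ends of $P$ had degree at least two in $F$, two distinct edges,
one at each end, would join $P$ to $N_G(C)$. As $N_G(C)$ induces a connected
graph, $P$ would then lie on a cycle of $G$, contrary to our assumption.
\end{proof}

When a leaf is removed, we have to keep track of the monomials divisible by its
neighbor. This leads to the following modules.

\begin{definition}
Let $F$ be an induced subgraph of $G$, let $U\subseteq V(F)$, and put
$x_U=\prod_{x\in U}x$. Define the $S_F$-module
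\[
M_s(F,U)=\frac{I(F)^{(s)}\cap(x_U)}{I(F)^s\cap(x_U)}.
\]
It is a submodule of $I(F)^{(s)}/I(F)^s$, and the monomials of
$I(F)^{(s)}\setminus I(F)^s$ divisible by $x_U$ form a $\sk$-basis of it. Let
$T(F,U)$ be the graph obtained from $F\cap H$ by attaching one new leaf to
each vertex of $U\cap V(H)$.
\end{definition}

\begin{proposition}\label{bound}
For all $F$, $U$ and $s\geq1$, we have
\[
\reg M_s(F,U)\leq2s-1+\nu(T(F,U)).
\]
\end{proposition}

\begin{proof}
Write $M=M_s(F,U)$ and $T=T(F,U)$. We induct on $s+|V(F)|$. If $s=1$, then
$M=0$. If $F$ has no vertex in $H$, then $\reg M\leq2s-1$ by Lemma
\ref{structure}(i) and Corollary \ref{degree}. So let $s\geq2$ and, by Lemma
\ref{structure}(ii), choose a vertex $z$ of $F\cap H$ of degree at most one
in $F$.

Suppose that $z$ is isolated in $F$. Put $\epsilon=1$ if $z\in U$, and
$\epsilon=0$ otherwise. By Lemma \ref{member}, the exponent of $z$ does not
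affect membership in either power of $I(F)$, so
\[
M\cong\bigl(M_s(F\setminus z,U\setminus\{z\})\otimes_\sk\sk[z]\bigr)(-\epsilon).
\]
The component of $z$ in $T$ is an edge if $\epsilon=1$ and a single vertex if
$\epsilon=0$. Hence $\nu(T)=\nu(T(F\setminus z,U\setminus\{z\}))+\epsilon$,
and the bound follows by induction and Remark \ref{reg}(iii).

Suppose now that $z$ is a leaf of $F$, with neighbor $y$. Let
$M_{(yz)}\subseteq M_{(y)}\subseteq M$ be the submodules spanned by the basis
monomials divisible by $yz$ and by $y$, respectively. Comparing monomial
bases, we obtain
\begin{align*}
M_{(yz)}&\cong M_{s-1}(F,U\setminus\{y,z\})(-2),\\
M_{(y)}/M_{(yz)}&\cong M_s(F\setminus z,U\cup\{y\})
   &&\text{if }z\notin U,\text{ and is zero otherwise},\\
M/M_{(y)}&\cong M_s(F\setminus y,U)
   &&\text{if }y\notin U,\text{ and is zero otherwise}.
\end{align*}
The first isomorphism is division by $yz$ and uses Lemma \ref{leaf}. The other
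two send each basis monomial to itself and use Lemma \ref{member}; in them the
deleted variable acts as zero.

For each module $M_{s'}(F',U')$ that occurs on the right, $T(F',U')$ is
isomorphic to an induced subgraph of $T$. This is clear for the first and the
third. For the second, where $z\notin U$, the graph
$T(F\setminus z,U\cup\{y\})$ equals $T\setminus z$ if $y\in U$ or
$y\notin V(H)$. In the remaining case it is isomorphic to $T$, the new leaf at
$y$ taking the place of $z$. Thus $\nu(T(F',U'))\leq\nu(T)$ in every case.

By induction and Remark \ref{reg}(iii), each of the three factors has
regularity at most $2s-1+\nu(T)$; in the first, the shift by two offsets the
drop from $s$ to $s-1$. By Remark \ref{reg}(i), the same bound holds for $M$.
\end{proof}

The main theorem is the case $F=G$, $U=\emptyset$.

\begin{theorem}\label{main}
Let $G$ be a clique-sum of an odd cycle $C$ and finitely many bipartite
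graphs, and let $H=G\setminus N_G(C)$. If no vertex of $H$ lies on a cycle of
$G$, then $\reg(I^{(s)})=\reg(I^s)$ for all $s\geq1$.
\end{theorem}

\begin{proof}
No vertex of $H$ is adjacent to $C$. So adding an edge of $C$ to an induced
matching of $H$ gives an induced matching of $G$, and $\nu(H)\leq\nu(G)-1$.
Since $M_s(G,\emptyset)=I^{(s)}/I^s$ and $T(G,\emptyset)=H$, Proposition
\ref{bound} gives
\[
\reg(I^{(s)}/I^s)\leq2s-1+\nu(H)\leq2s+\nu(G)-2.
\]
Lemma \ref{compare} completes the proof.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item The clique-sum hypothesis was used only to see that $C$ is the only
induced odd cycle. The proof therefore applies to every unicyclic graph whose
cycle is odd. Together with \cite{SVV} for the bipartite case, this recovers
\cite[Theorem 3.9]{SF}.
\item Glue a $C_4$ to an edge of a triangle, and attach a path with three
edges, by one end, to the opposite vertex. Here $\nu(G)=2$ and $\nu(H)=1$.
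This graph satisfies the hypotheses of Theorem \ref{main}, but not those of
the theorems in \cite{JK} or \cite{SF}.
\item The bound $\reg(I^{(s)}/I^s)\leq2s-1+\nu(H)$ can also be derived from
the general bound \cite[Theorem 1.2]{CRS} and the formula for powers of
forests \cite[Theorem 4.7]{BHT}. Our induction needs a supply of leaves, and
it does not give Minh's conjecture for arbitrary graphs.
\end{enumerate}
\end{remark}

\end{document}
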